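\documentclass[a4paper,11pt]{article}
\usepackage[top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,xspace,times,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newcommand{\EF}{\ensuremath{{\sf EF}}\xspace}
\newcommand{\SAT}{\ensuremath{{\sf SAT}}\xspace}
\newcommand{\lb}{{\sf lb}}
\newcommand{\ttable}{{\sf tt}}
\newcommand{\Enc}{{\sf Enc}}
\newcommand{\Dec}{{\sf Dec}}
\newcommand{\bits}{\{0,1\}}

\begin{document}
\title{{\bf\textsc{Efficient Adversaries and One-Way Functions}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Khaniki, Pich and Sokolov call a proof complexity lower bound constructive if it yields an efficient adversary in a prover-adversary game. They rule out such adversaries for Extended Frege (\EF) and formulas expressing succinct circuit lower bounds for \SAT, provided that the canonical pair of \EF is hard and that \EF proves the correctness of anticheckers. We obtain a barrier that has no provability assumption and applies to every formula. If exponentially hard one-way functions exist, then for every unsatisfiable formula of size $N$, every randomized polynomial-time \EF-adversary is caught by a polynomial-size refutation with probability $1-2^{-N}$. We also give a quasipolynomial version for Frege systems, and show that under witness encryption one fixed polynomial bound suffices against all polynomial-size adversaries in an extension of \EF.
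\end{abstract}

\section{Introduction}

The natural proofs of Razborov and Rudich \cite{RR} explain why a large family of arguments is unlikely to give strong circuit lower bounds: such an argument would contain an algorithm that inverts one-way functions. The explanation is convincing for two reasons. Its hypothesis is a standard one from cryptography, and it does not depend on the function whose hardness is being proved.

Whether proof complexity has a similar barrier was asked by Beame and Pitassi \cite{BP}. Khaniki, Pich and Sokolov \cite{KPS} recently proposed a candidate, based on the games of Pudl\'ak and Buss \cite{PB}. An adversary claims that a formula $\phi$ is satisfiable. A refutation is traversed from its last line, and at each inference the adversary must name a premise that it considers false. It may not name $\phi$ itself, and it is \emph{caught} if it has nothing to name. The refutation need not be a refutation of $\phi$, and the adversary survives if it reaches some other initial formula. A lower bound is constructive if an efficient randomized adversary survives each short refutation with good probability. It is shown in \cite{KPS} that central lower bounds for Resolution, ${\sf Res}(k)$ and constant-depth Frege are constructive.

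The main theorem of \cite{KPS} is the corresponding negative result for \EF. It concerns the formula $\lb_A(\SAT,n^2)$, which says that no circuit of size $n^2$ computes \SAT on a set $A\subseteq\bits^n$ of polynomial size. Suppose that
\begin{itemize}
\item[1.] no polynomial-size circuit separates the satisfiable formulas from those with short \EF-refutations, and
\item[2.] \EF has short proofs that a small circuit correct on $A$ can be converted into a circuit correct on any given input.
\end{itemize}
Then each efficient \EF-adversary for $\neg\lb_A(\SAT,n^2)$ is caught by a polynomial-size refutation with probability $1/2-1/n$.

This theorem has neither of the two features of natural proofs mentioned above. Condition 2 is close to assuming that \EF proves a circuit lower bound, which is what one hopes to refute by proving lower bounds for \EF. Moreover, the argument needs a formula from which a \SAT-solver can be provably extracted. In this paper we give a barrier that has both features.

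\subsection{Our contribution}

A function on $n$ bits is an \emph{exponentially hard one-way function} if it has polynomial-size circuits and, for some $\alpha>0$ and all large $n$, circuits of size $2^{\alpha n}$ invert it on a random input with probability at most $2^{-\alpha n}$. No regularity or other structure is required.

\begin{theorem}[A barrier for all formulas -- Informal, cf.\ Theorem \ref{t:main}]\label{t:main-inf}\ \newline
Assume that exponentially hard one-way functions exist. Let $\phi$ be any unsatisfiable formula of size $N$. Then each randomized polynomial-time \EF-adversary claiming that $\phi$ is satisfiable is caught by some $poly(N)$-size \EF-refutation with probability $\ge 1-2^{-N}$.
\end{theorem}

If $\phi$ is satisfiable, an adversary that evaluates all queries at a fixed satisfying assignment is never caught. Under our assumption, therefore, a formula has an efficient \EF-adversary \emph{if and only if it is satisfiable}. With ordinary one-way functions the theorem holds for refutations of size $2^{N^\epsilon}$, for every $\epsilon>0$.

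Under this assumption, Theorem \ref{t:main-inf} answers the following questions from \cite[Section 1.3]{KPS}.
\begin{itemize}
\item[$\circ$] Anticheckers can be avoided. The conclusion holds for every $A$ for which $\lb_A(\SAT,n^2)$ is a tautology.
\item[$\circ$] The barrier holds for the truth-table tautologies $\ttable(f,s)$ even against adversaries of size $2^{O(n)}$, and it extends to all other tautologies.
\item[$\circ$] Problem 2 of \cite{KPS} asks for a proof system in which every tautology has a polynomial-size `pseudo-proof' against adversaries of cubic size. \EF itself is such a system, even against randomized adversaries.
\end{itemize}

Two qualifications are in order. First, our assumption replaces Condition 1 as well as Condition 2, and we do not know how to derive it from them. Second, the degree of the polynomial bounding the refutation depends on the degree of the polynomial bounding the adversary. Thus Theorem \ref{t:main-inf} excludes polynomial-size adversaries that survive all polynomial-size refutations, such as the one obtained for Resolution from pseudowidth in \cite{KPS}. Adversaries that are larger than the refutations they face are treated in Theorem \ref{t:we-inf}.

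The proof views a refutation as a prover with $O(\log N)$ bits of memory. The prover asks for an assignment, remembers only a hash of it, and then checks the local constraints of $\phi$ one after another. To survive, the adversary must at some point change its assignment without changing the hash. For this to be hard we need hash functions on $O(\log N)$ bits that resist circuits much larger than their own description. We construct them from an arbitrary exponentially hard one-way function.
\medskip

\noindent{\bf Frege systems and fixed polynomial bounds.} The method also applies to Frege systems, for which \cite{KPS} gives no barrier.

\begin{theorem}[Informal, cf.\ Theorem \ref{t:frege}]\label{t:frege-inf}\ \newline
Assume that there are subexponentially secure collision-resistant hash functions computable by polynomial-size formulas. Then Theorem \ref{t:main-inf} holds for Frege systems, with refutations of quasipolynomial size.
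\end{theorem}

A stronger cryptographic primitive makes the size of the refutation independent of the adversary.

\begin{theorem}[Informal, cf.\ Theorem \ref{t:we}]\label{t:we-inf}\ \newline
Assume that perfectly correct witness encryption exists. Then there are an extension $\EF_Q$ of \EF and a constant $a$ such that, for every unsatisfiable formula of size $N$, each randomized polynomial-size $\EF_Q$-adversary is caught by a refutation of size $N^a$ with probability $\ge 1-2^{-N}$.
\end{theorem}

The same argument improves the probability $1/2-1/n$ in \cite{KPS} to $1-2^{-n}$ under the original Conditions 1 and 2, cf.\ Theorem \ref{t:amp}.

\subsection{Related work}

To our knowledge, \cite{KPS} contains the only earlier results on the non-existence of efficient adversaries. It also surveys other barriers in proof complexity. Our tools have the following origins.
\smallskip

\noindent{\em Games and memory checking.} The view of a dag-like proof as a prover who may forget is due to Pudl\'ak \cite{Pud}. Authenticating a long string by a short hash goes back to Merkle \cite{Mer}, and it underlies the memory checkers of Blum et al.\ \cite{BEGKN} and the arguments of Kilian \cite{Kil}. Resistance to second preimages, and the chaining of such hash functions with independent keys, come from Naor and Yung \cite{NY}; see also \cite{BR}. What we add is the use of a refutation as the memory checker.
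\smallskip

\noindent{\em Hashing from one-way functions.} Rompel \cite{Rom} obtains the hash functions of \cite{NY} from any one-way function. His construction increases the input length polynomially, which would make our refutations superpolynomial. Lemma \ref{l:hash} uses instead the randomized iterate \cite{GKL,HHR}, which was applied to hashing in \cite{AGV}. The closest work is that of Yu, Gu, Li and Weng \cite{YGLW}. They achieve linear length for `weakly regular' functions, in which a noticeable fraction of the inputs has essentially maximal preimage size. We use their idea, together with the observation that on an exponential scale every function is weakly regular.
\smallskip

\noindent{\em Cryptography and propositional proofs.} Kraj\'i\v{c}ek and Pudl\'ak \cite{KP} used cryptography to rule out feasible interpolation for \EF. Witness encryption was introduced in \cite{GGSW} and follows from indistinguishability obfuscation \cite{GGHRSW}. Jin, Kalai, Lombardi and Mathialagan \cite{JKLM} use \EF-proofs of the correctness of a cryptographic scheme to prove the soundness of succinct arguments. Theorem \ref{t:we-inf} applies this idea to adversaries, by means of the cut used in \cite{KPS}.

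\subsection{Open problems}

\noindent{\bf Worst-case assumptions.} Our prover relies on average-case hardness. We do not know whether this is necessary.

\begin{problem}
Does the conclusion of Theorem \ref{t:main-inf} follow if \SAT on $n$ variables requires circuits of size $2^{\Omega(n)}$?
\end{problem}

\noindent{\bf Sharper bounds.} Can the refutations in Theorem \ref{t:frege-inf} be made polynomial under a general assumption? Can $\EF_Q$ be replaced by \EF in Theorem \ref{t:we-inf} without assuming that \EF proves the correctness of the encryption scheme?

\section{From efficient adversaries to second preimages}

In this section we show that an adversary for an unsatisfiable formula must break any hash function with a short input.
\medskip

\noindent{\bf Adversaries.} We recall the notions of \cite[Section 2]{KPS}. Let $P$ be a Frege or \EF system in a finite complete language, cf.\ \cite{Kra}, and let $0$ denote the contradiction that ends a refutation. An \emph{adversary for} a finite set of formulas $\Phi$ maps a history and a queried formula to a bit. Whatever the history, it answers $0$ to the formula $0$ and $1$ to the members of $\Phi$. In \EF, each formula comes with the extension axioms that recursively define its extension variables.

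The adversary is \emph{evaluated} on a refutation $\pi$, of any set of formulas, starting at the last line. At a derived line it is asked about the premises. The evaluation moves to the first premise answered $0$, which is added to the history. If there is no such premise, $\pi$ \emph{catches} the adversary. Axioms and extension axioms count as derived from no premises. If an initial formula is reached, the adversary survives.

As in \cite{KPS}, an adversary has one circuit for each tuple of lengths of the formulas in the history and the query. It has \emph{size} $v(m)$ if its circuits with $m$ inputs have size at most $v(m)$. We call it \emph{plain} if in each round one circuit serves all inputs of the same total length. Every adversary given by an algorithm with advice is plain. Formulas are encoded symbol by symbol.

A \emph{randomized} adversary is an arbitrary distribution on adversaries of the given size. By averaging, it suffices to construct a random refutation that catches each deterministic adversary with the required probability. We do so in all the proofs below.
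\medskip

\noindent{\bf Provers with little memory.} Write $g^1=g$ and $g^0=\neg g$. In \EF, circuits are represented by extension variables. For Frege systems, read `formula' in place of `circuit'.

\begin{definition}[Program]
A \emph{position} is a list $\rho$ of pairs $(g,b)$, where $g$ is a circuit and $b$ is a bit. Its \emph{clause} is $[\rho]=\bigvee_{(g,b)\in\rho}g^{1-b}$, with $[\emptyset]=0$. A \emph{program for} $\Phi$ is a finite dag whose nodes are labelled by positions, with the source labelled by $\emptyset$. An inner node with position $\rho$ \emph{queries} a circuit $g$. It has two successors, possibly equal, with positions $\rho_0,\rho_1$, where $\rho_b$ consists of some pairs of $\rho$ and possibly $(g,b)$. One sink, the \emph{exit}, has position $\emptyset$. Every other sink is a \emph{trap} and is equipped with a derivation of its clause from $\Phi$.
\end{definition}

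A node with two equal successors can be used to \emph{forget} some pairs.

\begin{lemma}\label{l:prog}
Consider a program with $X$ nodes, in which all positions (with their circuits) and all derivations at traps have size at most $L$. There is a $P$-refutation of $\Phi\cup\{0\}$ of size $X\cdot poly(L,\log X)$ on which the evaluation of any adversary for $\Phi$ follows a path of the program. An inner node takes $O(1)$ rounds, with queries computable in polynomial time from $\rho,\rho_0,\rho_1$. The adversary is caught unless the path reaches the exit.
\end{lemma}

\begin{proof}
By implicational completeness there is a fixed Frege derivation $\Gamma$ of $p$ from $p_0$, $p_1$ and $p_0\wedge p_1\to p$. At each inner node, substitute $[\rho],[\rho_0],[\rho_1]$ for $p,p_0,p_1$. The third premise becomes a tautology with a polynomial-size proof, by cases on $g$. Attach this proof and the derivations at the traps, and take the clause of the exit as an initial formula. Extension axioms are placed at the beginning, and no extension variable occurs in an initial formula or in the last line.

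The evaluation visits only lines answered $0$, so it cannot stop at a member of $\Phi$. Hence an adversary that enters the derivation at a trap, or the proof of a third premise, is caught. Otherwise it is caught inside a copy of $\Gamma$, or leaves that copy through $[\rho_0]$ or $[\rho_1]$.
\end{proof}

We say that the adversary has \emph{lost} as soon as it is caught or enters a trap or the proof of a third premise. Its later answers do not matter. As in \cite{KPS}, our refutations have $0$ among their initial formulas.

\begin{definition}[Resistant hashing]
A distribution on circuits $h:\bits^n\to\bits^{n-1}$ is \emph{$(T,\epsilon)$-resistant} if for every $x\in\bits^n$ and every circuit $D$ of size $T$,
$$\Pr_h[\,D(h)\ne x\ \text{ and }\ h(D(h))=h(x)\,]\le\epsilon .$$
Here $D$ receives the description of $h$.
\end{definition}

\begin{theorem}\label{t:audit}\ \newline
For each \EF system $P$ there is a constant $K$ such that the following holds for all $N,n\ge2$, $s\ge n$ and $c,k\ge1$. Suppose that there is a $((kNs)^{Kc},1/(4N))$-resistant distribution on $s$-size circuits from $n$ to $n-1$ bits. Let $\Phi$ be unsatisfiable and of size at most $N$, and let $C$ be a randomized $(N+m)^c$-size $P$-adversary for $\Phi$. Assume that $C$ is plain or that $P$ contains modus ponens. Then some $P$-refutation of size $2^{3n}(kNs)^K$ catches $C$ with probability $\ge1-2^{-k}$.
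\end{theorem}

\begin{proof}
Let $g_1,\dots,g_M$, $M\le N$, be the subformulas of members of $\Phi$. Consider the following \emph{constraints} on bits $b_1,\dots,b_M$. If $g_i$ is formed by a connective, $b_i$ must be the value of this connective on the bits of the immediate subformulas. If $g_i\in\Phi$, then $b_i$ must be $1$. There are at most $2N$ constraints and each involves $O(1)$ bits. Since $\Phi$ is unsatisfiable, every choice of bits violates one of them. A position violating a constraint has a clause with a short derivation from $\Phi$.
\medskip

\noindent{\bf The program.} The program performs $k$ independent \emph{audits} in succession. Each starts and ends in position $\emptyset$, and the last ends at the exit. An audit draws $h_1,\dots,h_M$ independently from the resistant distribution. Let $V_0$ be a tuple of $n-1$ new variables, and define tuples of circuits
$$V_i=h_i(V_{i-1},g_i),\qquad i=1,\dots,M.$$
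The names of extension variables do not depend on the $h_i$. To \emph{read} a tuple is to query its members in turn and record the answers.
\begin{itemize}
\item[1.] {\em (Commit.)} Read $V_0$, obtaining $a_0$. For $i=1,\dots,M$, read $g_i$ and then $V_i$, obtaining $b_i$ and $a_i$. If $a_i\ne h_i(a_{i-1},b_i)$, the node is a trap. Otherwise forget $V_{i-1}$ and $g_i$.
\item[2.] {\em (Check.)} For each constraint $\kappa$ make the following \emph{pass}. Put $a'_M=a_M$. For $i=M,\dots,1$, read $V_{i-1}$ and $g_i$, obtaining $a'_{i-1}$ and $b'_i$. If $a'_i\ne h_i(a'_{i-1},b'_i)$, the node is a trap. Otherwise forget $V_i$ unless $i=M$, and forget $g_i$ unless $\kappa$ involves it. At the end of the pass, the node is a trap if the bits $b'_i$ violate $\kappa$. Otherwise forget everything except $V_M$.
\item[3.] Forget $V_M$.
\end{itemize}
The clause of a trap caused by a wrong hash value is derived by evaluating $h_i$ gate by gate. An audit takes $S=O(N^2n)$ steps. We merge nodes that occur at the same step with the same position. A position holds at most $3n+O(1)$ bits, so Lemma \ref{l:prog} gives a refutation of size $2^{3n}(kNs)^{O(1)}$.

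Fix a deterministic $C$ and all random choices of the earlier audits. It suffices to show that $C$ completes the next audit with probability at most $1/2$.
\medskip

\noindent{\bf Finding a second preimage.} Suppose that $C$ completes the audit. The committed bits $b_1,\dots,b_M$ violate some constraint $\kappa$, whereas the bits $b'_i$ given in the pass for $\kappa$ satisfy it. Let $i$ be the largest index such that $(a'_{i-1},b'_i)\ne(a_{i-1},b_i)$ in this pass. Then $a'_i=a_i$, by maximality if $i<M$ and by definition if $i=M$. Therefore
\begin{equation}\label{e:coll}
(a'_{i-1},b'_i)\ne(a_{i-1},b_i)\quad\text{and}\quad h_i(a'_{i-1},b'_i)=h_i(a_{i-1},b_i).
\end{equation}
Let $F_i$ be the event that (\ref{e:coll}) occurs in some pass before $C$ has lost.
\medskip

\noindent{\bf Plain adversaries.} Fix all $h_j$ with $j\ne i$. No query mentions $h_i$ until $V_i$ is first read, and by then $x=(a_{i-1},b_i)$ has been determined. So $x$ does not depend on $h_i$. (If $C$ loses earlier, $F_i$ is impossible.)

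Let $D$ be the circuit that, given $h_i$, simulates the audit until it ends or $C$ has lost, and outputs the first pair satisfying (\ref{e:coll}). The number of rounds and the length of the history are $(kNs)^{O(1)}$. As $C$ is plain, $D$ needs only $(kNs)^{O(1)}$ of its circuits, so $D$ has size $(kNs)^{O(c)}$. For large enough $K$, resistance gives $\Pr[F_i]\le1/(4N)$. Summing over $i$, we see that $C$ completes the audit with probability at most $1/4$.
\medskip

\noindent{\bf General adversaries.} If $C$ is not plain, the lengths of the formulas in the history may record its moves, and $D$ could need exponentially many circuits of $C$. Using modus ponens, we hide these moves among random forced ones.

First we change the translation of programs into refutations. Represent the clause of each node $v$ by an extension variable $e_v$ with its own copy of the defining circuit. Using one universal circuit and names of fixed width, we arrange that all $e_v$, with their extension axioms, have encodings of equal length. Names depend only on the step and the recorded bits. In place of $\Gamma$, at a node $v$ with successors $v_0,v_1$, derive
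$$e_v\ \text{ from }\ e_{v_0},\ \neg e_{v_0}\vee e_v,\qquad\quad \neg e_{v_0}\vee e_v\ \text{ from }\ e_{v_1},\ \neg e_{v_1}\vee(\neg e_{v_0}\vee e_v).$$
The last formula has a short proof and plays the role of the third premise. At the source and the sinks, one more modus ponens passes between $e_v$ and its clause. At each node $C$ now loses or takes a \emph{direction} $0$ or $1$. Until it loses, the lengths in its history are determined by the sequence of directions.

Next, replace each step of the program by a \emph{block} of $W=16S^2$ steps. For each block, independently, choose a uniform $t\in[W]$ and uniform bits $\tau_j$ for $j\ne t$. Step $t$ of the block is the original step. Step $j\ne t$ queries the constant $\tau_j$. Direction $\tau_j$ keeps the position, and the other direction leads to a trap with a true constant as its clause. The refutation still has size $2^{3n}(kNs)^{O(1)}$.

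Fix the hash functions and the play before some block. For $\tau\in\bits^W$, let $d_t(\tau)$ be the direction $C$ takes in step $t$ if this is the original step and the preceding constants are $\tau_1,\dots,\tau_{t-1}$. Put $d_t(\tau)=0$ if $C$ loses before taking a direction there. Let
$$T(\tau)=\{t: d_t(\tau)=\tau_t\}.$$
In the actual game, complete the chosen bits by setting $\tau_t=d_t(\tau)$. The play in the block is a function of $(t,\tau)$, and this pair is uniform among the $W2^{W-1}$ pairs with $t\in T(\tau)$.

In a \emph{modified} game, choose $\tau$ uniformly and then $t$ uniformly from $T(\tau)$, stopping if this set is empty. Since $d_t$ depends only on $\tau_1,\dots,\tau_{t-1}$, the number $|T(\tau)|$ is binomial with parameters $W$ and $1/2$. The two distributions of $(t,\tau)$ thus have statistical distance at most
$$\mathbb{E}_\tau\bigl|\,2|T(\tau)|/W-1\,\bigr|\le W^{-1/2}.$$
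Over the $S$ blocks of an audit, the two games differ by at most $S/\sqrt W=1/4$.

In the modified game we may draw in advance, independently of the hash functions, the string $\tau$ and a random ordering of $[W]$ for each block. We then let $t$ be the first element of $T(\tau)$ in that ordering. Fix these choices and all $h_j$ with $j\ne i$. Every history that arises in the play, or in computing a set $T(\tau)$, has its lengths determined by a prefix of the fixed strings. So only $(kNs)^{O(1)}$ circuits of $C$ are needed, and $x$ is again determined before $h_i$ is used. The argument for plain adversaries shows that $C$ completes the modified audit with probability at most $1/4$. Hence it completes the actual audit with probability at most $1/2$.
\end{proof}

\section{From second preimages to inversion}

To get polynomial-size refutations from Theorem \ref{t:audit} we need $n=O(\log N)$. The security of the hash function must therefore be exponential in its input length. On the other hand, its circuits may have size $2^{\delta n}$ for a small $\delta$. This freedom lets us use an arbitrary one-way function.

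\begin{lemma}\label{l:hash}
Let $f$ be an exponentially hard one-way function with constant $\alpha$. For each $\delta>0$ there is $\gamma>0$ such that for all large $n$ there is a $(2^{\alpha n/2},2^{-\gamma n})$-resistant distribution on $2^{\delta n}$-size circuits from $n$ to $n-1$ bits.
\end{lemma}

\begin{proof}
We may assume that $\alpha\le1$ and that $\delta$ is sufficiently small in terms of $\alpha$, in particular $\delta\le\alpha/10$. Linear and affine maps are over $\mathbb{F}_2$.
\medskip

\noindent{\bf Choosing a preimage size.} Put $q=\lceil4/\alpha\rceil$, $\Delta=\lceil n/q\rceil$ and $\gamma=\delta/(2\cdot3^q)$. Let $d(u)=|f^{-1}(f(u))|$ and
$$R_i=\{u\in\bits^n: d(u)\ge2^{i\Delta}\},\qquad\theta_i=2^{-3^i\gamma n}.$$
Then $R_0=\bits^n$ and $R_{q+1}=\emptyset$. Take the largest $i\le q$ such that $R_i$ has density at least $\theta_i$, and set $R=R_i$, $Z=R_{i+1}$, $\theta=\theta_i$. Thus $R$ has density at least $\theta$, $Z$ has density at most $\theta^3$, and
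$$2^{-\delta n/2}\le\theta\le2^{-\gamma n}.$$

Let $b=(i+1)\Delta$. For a linear map $\Lambda:\bits^n\to\bits^b$, put $g(u)=(f(u),\Lambda u)$. If $u\notin Z$ and $\Lambda$ is random, the expected number of $u'$ with $g(u')=g(u)$ is at most $1+d(u)2^{-b}\le2$. So we can fix $\Lambda$ such that
\begin{equation}\label{e:inj}
\Pr_{u,u'}[\,u\notin Z\text{ and }g(u)=g(u')\,]\le2^{1-n}.
\end{equation}

We claim that every randomized circuit $I$ of size $2^{\alpha n}$ satisfies
\begin{equation}\label{e:hard}
\mu:=\Pr_u[\,u\in R\text{ and }I(g(u))=u\,]\le2^{1-3\alpha n/4}.
\end{equation}
Given $f(w)$ for a random $w$, run $I(f(w),z)$ with a uniform $z\in\bits^b$. For $u\in R$, consider the event that $f(w)=f(u)$, $z=\Lambda u$ and $I$ outputs $u$. These events are disjoint, and on each of them $f(w)$ is inverted. Their total probability is
$$\sum_{u\in R}d(u)2^{-n}2^{-b}\Pr[I(g(u))=u]\ge2^{-\Delta}\mu.$$
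This is at most $2^{-\alpha n}$, and $\Delta\le\alpha n/4+1$, which proves (\ref{e:hard}).
\medskip

\noindent{\bf The hash function.} Pad the output of $g$ to a length $\ell\ge n$. Put $J=\lceil2n/\theta\rceil\le3n/\theta$ and $r=\lceil3\log_2(1/\theta)\rceil<n-1$. Choose independently and uniformly affine maps $A_1,\dots,A_J:\bits^\ell\to\bits^n$ and linear maps $B:\bits^\ell\to\bits^{n-1-r}$ and $E:\bits^n\to\bits^r$. Let $y_0(x)$ be $x$ padded to length $\ell$, and define
$$u_j(x)=A_j(y_{j-1}(x)),\qquad y_j(x)=g(u_j(x)),\qquad h(x)=(B\,y_J(x),\,Ex).$$
The circuit $h$ has size $J\cdot poly(n)\le2^{\delta n}$.
\medskip

\noindent{\bf Three unlikely events.} Fix a target $x$. For each $x'$, the points $u_1(x'),\dots,u_J(x')$ are independent and uniform, because the maps $A_j$ have independent uniform constant terms.
\begin{itemize}
\item[(a)] {\em Some $x'$ has $u_j(x')\notin R$ for all $j$.} This has probability at most $2^n(1-\theta)^J\le2^{-n}$.
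\item[(b)] {\em Some $u_j(x)$ lies in $Z$.} This has probability at most $J\theta^3\le3n\theta^2$.
\item[(c)] {\em Event (b) fails, and some $x'\ne x$ has $y_J(x')=y_J(x)$ and $Ex'=Ex$.} Fix $x'$ and consider the first $j\ge1$ with $y_j(x')=y_j(x)$. Given that $y_{j-1}(x')\ne y_{j-1}(x)$, the pair $(u_j(x),u_j(x'))$ is uniform, so (\ref{e:inj}) applies. The map $E$ is independent of the $A_j$. Summing over $x'$ and $j$ bounds the probability by $2^nJ2^{1-n}2^{-r}\le6n\theta^2$.
\end{itemize}

\noindent{\bf The inverter.} Let $D$ have size $2^{\alpha n/2}$ and write $x'=D(h)$. For $j\in[J]$ and $u\in R$, let $G_{j,u}$ be the event that
$$u_j(x')=u,\qquad y_J(x')\ne y_J(x),\qquad B\,y_J(x')=B\,y_J(x).$$
If $x'$ is a second preimage and none of (a)--(c) occurs, then some $G_{j,u}$ occurs.

Define a randomized circuit $I_j$ as follows. On input $y\in\bits^\ell$, sample $A_1,\dots,A_J$ and $E$. Let $Y$ be the result of applying stages $j+1,\dots,J$ of the iteration to $y$. If $Y=y_J(x)$, fail. Otherwise sample $B$ uniformly subject to $BY=B\,y_J(x)$, compute $x'=D(h)$, and output $u_j(x')$. The size of $I_j$ is $2^{\alpha n/2}+2^{O(\delta n)}\le2^{\alpha n}$.

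Let $y=g(u)$. On the event $G_{j,u}$ we have $Y=y_J(x')$, so $G_{j,u}$ implies both $Y\ne y_J(x)$ and $BY=B\,y_J(x)$. For any fixed maps $A_1,\dots,A_J$ with $Y\ne y_J(x)$, the condition on $B$ has probability exactly $2^{-(n-1-r)}$. Therefore
$$\Pr[I_j(g(u))=u]\ge2^{n-1-r}\Pr[G_{j,u}].$$
Summing over $u\in R$ and using (\ref{e:hard}), we get $\sum_{u\in R}\Pr[G_{j,u}]\le2^{r+2-3\alpha n/4}$. The sum over all $j$ is then at most
$$24n\,\theta^{-4}\,2^{-3\alpha n/4}\le24n\,2^{(2\delta-3\alpha/4)n}\le2^{-\alpha n/2}.$$
Altogether, $D$ succeeds with probability at most $2^{-n}+9n\theta^2+2^{-\alpha n/2}\le2^{-\gamma n}$ for large $n$.
\end{proof}

\begin{theorem}[A barrier for all formulas]\label{t:main}\ \newline
Let $P$ be an \EF system and $c\ge1$. If $P$ does not contain modus ponens, consider only plain adversaries.
\begin{itemize}
\item[a)] If exponentially hard one-way functions exist, there is $a$ such that the following holds for all large $N$. For each unsatisfiable $\Phi$ of size at most $N$ and each randomized $(N+m)^c$-size $P$-adversary $C$ for $\Phi$, some $P$-refutation of size $N^a$ catches $C$ with probability $\ge1-2^{-N}$.
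\item[b)] If one-way functions secure against polynomial-size circuits exist, then for each $\epsilon>0$ the same holds with refutations of size $2^{N^\epsilon}$.
\end{itemize}
\end{theorem}

\begin{proof}
Apply Theorem \ref{t:audit} with $k=N$.

Item $a)$. Take $\gamma$ from Lemma \ref{l:hash} for $\delta=\alpha/(4Kc)$. Let $n=\lceil\beta\log_2N\rceil$, where $\beta=\max\{3/\gamma,\,8Kc/\alpha\}$, and let $s=2^{\delta n}$. Then $2^{-\gamma n}\le1/(4N)$ and $(N^2s)^{Kc}\le2^{\alpha n/2}$, so the distribution is resistant enough. The refutation has size $2^{3n}(N^2s)^K=N^{O(1)}$.

Item $b)$. By Rompel's theorem \cite{Rom}, for each security parameter $\lambda$ there is a distribution on $poly(\lambda)$-size circuits that compress $n=poly(\lambda)$ bits by one bit. It is $(\lambda^d,\lambda^{-d})$-resistant for every $d$ and all large $\lambda$. Take $\lambda=N^{\Omega(1)}$ small enough that $n\le N^\epsilon/4$.
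\end{proof}

\section{Other systems and other parameters}

\subsection{Frege systems}

The circuits $V_i$ above have large depth, so a Frege refutation cannot use them. We replace the chain by a tree.

\begin{theorem}\label{t:frege}\ \newline
Let $0<\alpha\le1$. Suppose that for all large $\lambda$ there is a distribution on maps $h:\bits^{2\lambda}\to\bits^\lambda$, given by $poly(\lambda)$-size formulas, such that every circuit of size $2^{\lambda^\alpha}$, given $h$, finds a collision with probability at most $1/2$. Let $P$ be a Frege system, $c\ge1$, and $N$ large. For each unsatisfiable $\Phi$ of size at most $N$, each plain randomized $(N+m)^c$-size $P$-adversary for $\Phi$ is caught with probability $\ge1-2^{-N}$ by a $P$-refutation of size $2^{O((\log N)^{2/\alpha})}$.
\end{theorem}

\begin{proof}
Let $\lambda=\lceil(\log_2N)^{2/\alpha}\rceil$, and take $g_1,\dots,g_M$ and the constraints from the proof of Theorem~\ref{t:audit}. We perform $N$ audits, each with a fresh $h$. In a complete binary tree of depth $\lceil\log_2M\rceil$, label leaf $i$ by $\lambda$ copies of $g_i$, using $g_1$ for surplus leaves. Label each inner vertex by $h$ applied to the labels of its children. These labels are tuples of formulas of size $N\lambda^{O(\log N)}=N^{O(\log\log N)}$.

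An audit first reads the root and keeps its value until the end. For each constraint $\kappa$ and each $g_i$ involved in it, the audit walks from the root to leaf $i$. At each vertex it reads both children, and the node is a trap if their values do not hash to the value of the vertex. It then keeps only the root, the child on the path, and the bits already collected for $\kappa$. The bit collected for $g_i$ is the first bit of leaf $i$. If the collected bits violate $\kappa$, the node is a trap. Otherwise they are forgotten.

The clauses of traps caused by wrong hash values have short Frege proofs, obtained by evaluating the formulas for $h$. Positions hold $4\lambda+O(1)$ bits, so Lemma \ref{l:prog} gives a refutation of size $2^{O(\lambda)}$.

No choice of bits satisfies all constraints. So if the adversary completes an audit, two walks to the same leaf ended with different values. They started from the same value of the root, hence they contain a collision of $h$. With the earlier audits fixed, a circuit of size $N^{O(c\log\log N)}\le2^{\lambda^\alpha}$ simulates the audit and finds this collision. Each audit is therefore completed with conditional probability at most $1/2$.
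\end{proof}

\subsection{Refutations of fixed polynomial size}

For a proof system $Q$, let $\EF_Q$ be \EF extended by all instances of the formulas expressing the soundness of $Q$. It polynomially simulates $Q$ \cite{Kra}. Its adversaries must answer $1$ to the new axioms, so Lemma \ref{l:prog} applies to it unchanged. In this subsection adversaries need not be plain.

\begin{lemma}\label{l:test}
For each system $P$ of the form \EF or $\EF_Q$ there is $K$ such that the following holds. Let $L\ge N\ge2$. Suppose there is a distribution on pairs $(\psi,b)$, with $\psi$ a circuit and $b$ a bit, such that $\psi^b$ always has an $L$-size derivation from $\Phi$, and no circuit of size $(kL)^{Kc}$ predicts $b$ from $\psi$ with probability greater than $2/3$. Then each randomized $(N+m)^c$-size $P$-adversary for $\Phi$ is caught with probability $\ge1-(2/3)^k$ by a refutation of size $(kL)^K$.
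\end{lemma}

\begin{proof}
The program performs $k$ independent tests. A test draws $(\psi,b)$ and queries $\psi$ in position $\emptyset$, recording the answer. The answer $1-b$ leads to a trap with clause $\psi^b$. After the answer $b$, a separate step forgets it and the next test begins.

The queries made before the adversary answers depend on $\psi$ but not on $b$. They take $O(1)$ rounds. Once the earlier tests are fixed, they therefore involve only $(kL)^{O(1)}$ tuples of lengths, and the answer is computed from $\psi$ by a circuit of size $(kL)^{O(c)}$. It equals $b$ with probability at most $2/3$.
\end{proof}

A \emph{perfectly correct witness encryption scheme} \cite{GGSW} is a pair of polynomial-time algorithms $\Enc,\Dec$ with two properties, for $\Phi$ of size at most $N$. First, $\Dec(\Enc(1^N,\Phi,b;r),x)=b$ for every bit $b$, all coins $r$ and every $x$ satisfying $\Phi$. Second, if $\Phi$ is unsatisfiable, polynomial-size circuits distinguish encryptions of $0$ and $1$ with advantage negligible in $N$. For each $(N,\Phi,b,r)$, the first property is expressed by a polynomial-size \emph{correctness tautology} in the variables $x$ and variables for the gates of $\Dec$.

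\begin{theorem}\label{t:we}\ \newline
Assume that such a scheme exists. There are a proof system $Q$ and a constant $a$ such that for each $c$ and all large $N$ the following holds. For each unsatisfiable $\Phi$ of size at most $N$, each randomized $(N+m)^c$-size $\EF_Q$-adversary for $\Phi$ is caught with probability $\ge1-2^{-N}$ by an $\EF_Q$-refutation of size $N^a$. If the correctness tautologies have polynomial-size \EF-proofs, the same holds for \EF.
\end{theorem}

\begin{proof}
Let $Q$ accept truth-table proofs and, in addition, $(1^N,\Phi,b,r)$ as a proof of the corresponding correctness tautology. Perfect correctness makes $Q$ sound. Choose $b$ and $r$ uniformly, and let $\psi(x)$ be the circuit $\Dec(\Enc(1^N,\Phi,b;r),x)$ with the ciphertext hardwired. Substituting the extension variables of $\psi$ into the proof of the correctness tautology gives a derivation of $\psi^b$ from $\Phi$. Its size is bounded by a fixed polynomial in $N$. As $\Phi$ is unsatisfiable, no polynomial-size circuit predicts $b$ from $\psi$ with probability greater than $2/3$. Apply Lemma \ref{l:test} with $k=2N$.
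\end{proof}

Finally, we return to the hypotheses of \cite{KPS}. In their notation, $B$ denotes the variables of $\lb_A(\SAT,s)$ that describe a circuit, and $\SAT(z,y)$ says that $y$ satisfies the formula $z$.

\begin{theorem}\label{t:amp}\ \newline
Let $s,w$ be polynomials in $n$, and assume 1--2 for all large $n$:
\begin{itemize}
\item[1.] No polynomial-size circuit accepts all satisfiable $z\in\bits^n$ and rejects all $z\in\bits^n$ that have $w$-size \EF-refutations.
\item[2.] There are a set $A$ and a circuit $F$, both of polynomial size, such that for all $z\in\bits^n$ the formula $\neg\lb_A(\SAT,s)[B]\wedge\SAT(z,y)\to\SAT(z,F(z,B))$ has a polynomial-size \EF-proof.
\end{itemize}
Then there is $a$ such that, for large $n$, each randomized polynomial-size \EF-adversary for $\neg\lb_A(\SAT,s)$ is caught with probability $\ge1-2^{-n}$ by a refutation of size $n^a$.
\end{theorem}

\begin{proof}
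Let $b(z)=1$ if $z$ is satisfiable and $b(z)=0$ if $z$ has a $w$-size refutation. Put $\psi_z=\SAT(z,F(z,B))$. As shown in the proof of \cite[Theorem 6]{KPS}, $\psi_z^{b(z)}$ has a polynomial-size derivation from $\neg\lb_A(\SAT,s)$ in both cases.

For every polynomial $T$ there is a distribution on the domain of $b$ on which no $T$-size circuit predicts $b(z)$ with probability greater than $2/3$. Otherwise the minimax theorem gives a distribution on $T$-size circuits that is correct on each such $z$ with probability at least $2/3$. The majority of $O(n)$ suitable samples then contradicts Item 1. Since $\psi_z$ is computable from $z$ by a polynomial-size circuit, Lemma \ref{l:test} applies with $k=2n$.
\end{proof}

\section*{AI disclosure}
This paper, including its proofs, was written by an AI system.

\begin{thebibliography}{99}\small
\bibitem{AGV} S. Ames, R. Gennaro, M. Venkitasubramaniam. The generalized randomized iterate and its application to new efficient constructions of UOWHFs from regular one-way functions. ASIACRYPT 2012.
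\bibitem{BP} P. Beame, T. Pitassi. Propositional proof complexity: past, present, and future. Bulletin of the EATCS 65, 1998.
\bibitem{BR} M. Bellare, P. Rogaway. Collision-resistant hashing: towards making UOWHFs practical. CRYPTO 1997.
\bibitem{BEGKN} M. Blum, W. Evans, P. Gemmell, S. Kannan, M. Naor. Checking the correctness of memories. Algorithmica 12, 1994.
\bibitem{GGHRSW} S. Garg, C. Gentry, S. Halevi, M. Raykova, A. Sahai, B. Waters. Candidate indistinguishability obfuscation and functional encryption for all circuits. FOCS 2013.
\bibitem{GGSW} S. Garg, C. Gentry, A. Sahai, B. Waters. Witness encryption and its applications. STOC 2013.
\bibitem{GKL} O. Goldreich, H. Krawczyk, M. Luby. On the existence of pseudorandom generators. SIAM Journal on Computing 22, 1993.
\bibitem{HHR} I. Haitner, D. Harnik, O. Reingold. On the power of the randomized iterate. CRYPTO 2006.
\bibitem{JKLM} Z. Jin, Y. T. Kalai, A. Lombardi, S. Mathialagan. Universal SNARGs for NP from proofs of correctness. STOC 2025.
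\bibitem{KPS} E. Khaniki, J. Pich, D. Sokolov. Efficient adversaries. arXiv:2611.37552, 2026. Preliminary version in CCC 2026.
\bibitem{Kil} J. Kilian. A note on efficient zero-knowledge proofs and arguments. STOC 1992.
\bibitem{Kra} J. Kraj\'i\v{c}ek. Proof Complexity. Cambridge University Press, 2019.
\bibitem{KP} J. Kraj\'i\v{c}ek, P. Pudl\'ak. Some consequences of cryptographical conjectures for $S^1_2$ and EF. Information and Computation 140, 1998.
\bibitem{Mer} R. Merkle. A certified digital signature. CRYPTO 1989.
\bibitem{NY} M. Naor, M. Yung. Universal one-way hash functions and their cryptographic applications. STOC 1989.
\bibitem{Pud} P. Pudl\'ak. Proofs as games. American Mathematical Monthly 107, 2000.
\bibitem{PB} P. Pudl\'ak, S. Buss. How to lie without being (easily) convicted and the lengths of proofs in propositional calculus. CSL 1994.
\bibitem{RR} A. Razborov, S. Rudich. Natural proofs. Journal of Computer and System Sciences 55, 1997.
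\bibitem{Rom} J. Rompel. One-way functions are necessary and sufficient for secure signatures. STOC 1990.
\bibitem{YGLW} Y. Yu, D. Gu, X. Li, J. Weng. (Almost) optimal constructions of UOWHFs from 1-to-1, regular one-way functions and beyond. CRYPTO 2015.
\end{thebibliography}
\end{document}
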